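\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\begin{document}

\title{Zero-Sound Drag in a Bilayer Dipolar Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the drag rate between two widely separated layers of
spin-polarized dipolar fermions. Each layer is described by Landau's kinetic
equation, with arbitrary stable Landau parameters and with collisions, and
the inter-layer interaction is summed to all orders in the random-phase
approximation. We derive the leading asymptotic form of the drag rate
throughout the collisionless regime, with all errors bounded. The known
$T^2/d^4$ law holds only for $T\ll E_F(k_Fd)^{-4/3}$. Above this temperature,
zero sound carries the momentum, and the rate is proportional to $T^5$ and
independent of the separation $d$. It reaches a maximum near
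$T\sim E_F/(k_Fd)$, where it exceeds the existing theory by a factor of order
$k_Fd$, and then falls as $1/(Td^6)$. We also obtain the rate in the
hydrodynamic regime in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A current in one of two nearby electron layers exerts a force on the other.
This Coulomb drag is a standard probe of interactions in two-dimensional (2D)
systems~\cite{Gramila,Jauho,Review}. At low temperature $T$ and large
separation $d$, the exchange of particle-hole pairs gives a rate proportional
to $T^2/d^4$, a law that holds for very general band
structures~\cite{Amorim}. Plasmons enhance the rate at higher temperatures,
where they become Landau damped~\cite{Flensberg}.

Ultracold dipolar gases offer a neutral version of this effect. The coupled
center-of-mass motion of two clouds~\cite{Matveeva} and the heat flow between
two layers~\cite{Heat} have been calculated, and dipolar coupling has been
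observed between Dy layers 50\,nm apart~\cite{Du}.

The dissipative drag between dipolar Fermi layers was calculated by
Renklioglu, Hu, Oktel and Tanatar~\cite{RHOT}. They used the Hubbard
approximation within a layer and the random-phase approximation (RPA) between
the layers. They found the $T^2/d^4$ law, a density-wave instability at small
$d$ and, numerically, a collective-mode enhancement at higher temperatures.
Their response function contains no collisions. At low $T$ the collective
mode is then almost undamped and gives an exponentially small drag.

Chen, Andreev and Levchenko~\cite{Chen} included intra-layer collisions in
the theory of Coulomb drag, using a single relaxation rate. Their work is the
closest to ours, and the idea that collisions allow a collective mode to
carry the drag is theirs and that of Ref.~\cite{Apostolov}. For electrons,
they found that the particle-hole continuum dominates the collisionless
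regime, and that plasmons take over once collisions are frequent.

In this paper we show that dipolar layers behave differently. Their
collective mode is zero sound~\cite{LuS,LuMS}, which is acoustic and is
thermally excited at any temperature. For a thermal sound quantum with
$qd\ll1$, the inter-layer splitting and the collisional width are both
proportional to $T^2$. Their ratio is therefore small neither at low $T$ nor
at large $d$, and the coupling must be kept to all orders. The outcome is
Eq.~\eqref{main}, which replaces the $T^2/d^4$ law and does not rely on the
Hubbard approximation.

Section II defines the model. Section III gives the drag rate and its
limits, and Sec.~IV discusses the results and their scope. Appendix A derives
the drag formula, Appendix B proves the main result, and Appendix C treats
the hydrodynamic regime.

\section{The Model and Method}

We take two identical thin layers of spin-polarized fermions of mass $m$,
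with dipoles normal to the layers and no tunneling. Each has density
$n=k_F^2/4\pi$. We set $\hbar=k_B=1$ and define $v_F=k_F/m$, $E_F=k_F^2/2m$
and the dipolar length $a_0=mC_{dd}/4\pi$, where $C_{dd}$ is the dipolar
coupling constant. As in Ref.~\cite{RHOT}, we use
\begin{equation}
\lambda=k_Fa_0,\qquad D=k_Fd,\qquad t=T/E_F .
\end{equation}

\subsection{Interactions and Single-Layer Response}

The inter-layer interaction has magnitude
\begin{equation}
V(q)=\tfrac12C_{dd}\,q\,e^{-qd}.
\end{equation}
Its sign, which distinguishes parallel from antiparallel dipoles, does not
enter the drag formula below.

For $D\gg1$ only wave numbers $q\ll k_F$ matter, so a degenerate layer can be
described by Landau theory. Let $F_l>-1$ be its Landau parameters, $m^*$ its
effective mass and $v=k_F/m^*$. The compressibility is
$\kappa=\partial n/\partial\mu=m^*/[2\pi(1+F_0)]$, and its ideal-gas value is
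$\kappa_0=m/2\pi$.

We expand the Fermi-surface deformation as $u=\sum_lu_le_l$, where $e_0=1$,
$e_l=\sqrt2\cos l\phi$, and $\phi$ is measured from $\mathbf q$. In a
potential $U$ the kinetic equation is
\begin{multline}\label{kinetic}
-i\omega u+iqv\cos\phi\,\Big[U+\sum_l(1+F_l)u_le_l\Big]\\
=-(\omega^2+4\pi^2T^2)\sum_lg_lu_le_l ,
\end{multline}
and the induced density is $m^*u_0/2\pi$. The factor $\omega^2+4\pi^2T^2$ is
Landau's quantum form of the collision rate~\cite{Landau}.

At this order only head-on collisions relax the
deformation~\cite{LuMS,Boeve}. Hence $g_l=0$ for $l=0$ and for odd $l$, while
for even $l\ge2$
\begin{equation}\label{gl}
g_l=\frac{m^*(1+F_l)}{3k_F^2}\int_0^{2\pi}\frac{d\phi}{2\pi}\,
|a(\phi)|^2\,\frac{\sin^2(l\phi/2)}{|\sin\phi|}>0 .
\end{equation}
Here $a$ is the antisymmetrized head-on amplitude multiplied by $m^*/2\pi$.
We treat $F_l$ and $g_l$ as fixed parameters of the layer.

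In the variables $\sqrt{1+F_l}\,u_l$, the streaming term becomes a symmetric
tridiagonal matrix $L$, with zero diagonal and
\begin{equation}
L_{l,l+1}=\beta_l=\tfrac12\sqrt{(1+\delta_{l0})(1+F_l)(1+F_{l+1})}.
\end{equation}
Let $K=\mathrm{diag}(g_l)$. Solving Eq.~\eqref{kinetic} and using $Ke_0=0$
gives the density response
\begin{equation}\label{chi}
\chi=\kappa\,(sG-1),\qquad G=\big[(s-L+i\eta K)^{-1}\big]_{00},
\end{equation}
where $s=\omega/qv$ and $\eta=(\omega^2+4\pi^2T^2)/qv$.

We make two assumptions.

(i) Beyond some even index $N$, which may be arbitrarily large, the
harmonics are truncated: $F_l=0$ for $l\ge N$, and $g_l=g_\infty>0$ for even
$l\ge N$.

(ii) The layer supports zero sound. Precisely, at $\eta=0$ the function $G$
is finite for $s\ge1$ except for one pole at $s_0>1$.

If there are several such poles, their contributions add. Zero sound is known
to exist in the weakly interacting dipolar gas~\cite{LuS,LuMS}.
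Section~\ref{hubbard} verifies (ii) for the Hubbard approximation at every
$\lambda>0$.

\subsection{Mutual Dipolar Drag}

If one layer drifts with a small velocity $\mathbf w$, the force per particle
on the other is $m\mathbf w/\tau_D$. With the layers coupled in the RPA, the
rate is (Appendix A)
\begin{align}
\tau_D^{-1}&=\frac{1}{32\pi^2mnT}\int_0^\infty\! dq\,q^3
\int_0^\infty\! d\omega\,\frac{\TT(q,\omega)}{\sinh^2(\omega/2T)},
\label{drag}\\
\TT&=\frac{4(\Imm z)^2}{|1-z^2|^2}
=\frac{4(\Imm z)^2}{(1-|z|^2)^2+4(\Imm z)^2},\label{T}
\end{align}
where $z=V\chi$. This is the standard formula of fluctuation-induced
friction~\cite{Volokitin,Chen}, and $\TT\le1$ is a transmission
probability~\cite{Pendry}. Inserting $\chi=\chi_0/(1-V_{11}^{(H)}\chi_0)$,
with $\chi_0$ the Lindhard function and $V_{11}^{(H)}$ the Hubbard
interaction, gives Eq.~(9) of Ref.~\cite{RHOT}. We use Eq.~\eqref{chi}
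instead.

\section{Results}

\subsection{Collective Modes}

Let $\psi$ be the normalized eigenvector of $L$ with eigenvalue $s_0$. Zero
sound enters the drag through three numbers,
\begin{equation}\label{three}
c=s_0v,\qquad \rho=\frac{\kappa}{\kappa_0}\,\psi_0^2,\qquad
b=\sum_lg_l\psi_l^2 ,
\end{equation}
which measure its velocity, spectral weight and damping.

Both $\rho$ and $b$ are positive. If $\psi_0$ vanished, the three-term
recursion would give $\psi=0$. If $b$ vanished, then $\psi_2=\psi_4=0$, the
eigenvalue equation would give $\psi_3=0$, and again $\psi=0$.

First-order perturbation theory in $\eta$ gives, near the pole,
\begin{equation}\label{pole}
z\simeq\frac{\Delta_q}{\omega-cq+i\gamma_q},
\end{equation}
with
\begin{equation}\label{dg}
\Delta_q=\rho a_0c\,q^2e^{-qd},\qquad \gamma_q=b\,(c^2q^2+4\pi^2T^2).
\end{equation}
The two modes of the bilayer lie at $cq\pm\Delta_q$ and have width
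$\gamma_q$. With $\nu=\omega-cq$, Eq.~\eqref{T} becomes
\begin{equation}
\TT=\frac{4\Delta_q^2\gamma_q^2}
{[(\nu-\Delta_q)^2+\gamma_q^2][(\nu+\Delta_q)^2+\gamma_q^2]} .
\end{equation}
Its integral is a convolution of two Lorentzians,
\begin{equation}\label{area}
\int_{-\infty}^\infty d\nu\,\TT=\frac{2\pi\gamma_q\Delta_q^2}{\gamma_q^2+\Delta_q^2}.
\end{equation}
A shift of the mode frequency that is common to both layers, such as the
$O(q^2)$ term in the dispersion, does not change this area.

The zero-sound contribution to the drag is therefore
\begin{equation}\label{zs}
\tau_{\rm zs}^{-1}=\frac{1}{16\pi mnT}\int_0^\infty\!
\frac{dq\;q^3}{\sinh^2(cq/2T)}\,
\frac{\gamma_q\Delta_q^2}{\gamma_q^2+\Delta_q^2}.
\end{equation}
We substitute $x=cq/T$ and define
\begin{equation}
\theta=\frac{Td}{c}=\frac{v_F}{2c}\,tD,\qquad \alpha=\frac{\rho a_0}{bc}.
\end{equation}
Then $\tau_{\rm zs}^{-1}=bT^5\,\Phi(\theta,\alpha)/(16\pi mnc^4)$, where
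\begin{multline}\label{Phi}
\Phi(\theta,\alpha)=\int_0^\infty dx\,\frac{x^3(x^2+4\pi^2)}{\sinh^2(x/2)}\\
\times\frac{\alpha^2x^4e^{-2\theta x}}{(x^2+4\pi^2)^2+\alpha^2x^4e^{-2\theta x}} .
\end{multline}
The constant $\alpha$ depends on neither $T$ nor $d$.

\subsection{Drag Rate in the Collisionless Regime}

The mean free path is of order $1/(k_Ft^2)$, so it exceeds $d$ when
$t^2D\ll1$. Our main result covers the whole of this regime.

\medskip\noindent
\textbf{Main result.} {\it Let $\chi$ be given by Eq.~\eqref{chi}, with fixed
parameters satisfying (i) and (ii). As $D\to\infty$ and $t^2D\to0$, with no
restriction on $tD$, the rate \eqref{drag} obeys}
\begin{multline}\label{main}
\frac{\tau_D^{-1}}{E_F}=[1+o(1)]\bigg\{
\frac{\pi}{8}\Big(\frac{\kappa}{\kappa_0}\Big)^{4}
\frac{\lambda^2t^2}{(1+\theta)D^4}\\
+\frac{bE_F}{32}\Big(\frac{v_F}{c}\Big)^{4}t^5\,\Phi(\theta,\alpha)\bigg\}.
\end{multline}

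The proof is in Appendix B. The first term comes from the particle-hole
continuum and matters only when $\theta\to0$. The factor $1/(1+\theta)$
merely keeps it negligible elsewhere. Equation~\eqref{main} contains four
regimes, listed in Table~\ref{tab}.

\emph{Lowest temperatures.} For $t\ll D^{-4/3}$ the first term dominates and
we recover the $T^2/d^4$ law. Intra-layer correlations enter its coefficient
only through the compressibility. The effective mass and the higher Landau
parameters drop out.

\emph{Distance-independent drag.} For $D^{-4/3}\ll t\ll D^{-1}$ the second
term dominates and $\theta\to0$, so
\begin{equation}\label{T5}
\frac{\tau_D^{-1}}{E_F}\simeq\frac{bE_F}{32}
\Big(\frac{v_F}{c}\Big)^4\Phi(0,\alpha)\,t^5 .
\end{equation}
The separation has disappeared. The reason is that the relevant sound quanta
have $q\sim T/c\ll1/d$, and at these wave numbers $V(q)$ does not depend on
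$d$. The coefficient increases with $\alpha$ and saturates at
\begin{equation}
\Phi(0,\infty)=480\,\zeta(5)+96\pi^2\zeta(3).
\end{equation}
In this limit a sound quantum moves between the layers many times before it
is absorbed. The drag is then set by the damping, and is independent of the
inter-layer coupling.

\emph{Maximum.} For $\theta$ of order one,
\begin{equation}\label{peak}
\frac{\tau_D^{-1}}{E_F}\simeq bE_F\,\frac{c}{v_F}\,
\frac{\theta^5\Phi(\theta,\alpha)}{D^5}.
\end{equation}
The function $\theta^5\Phi$ vanishes as $\theta\to0$ and as
$\theta\to\infty$. The drag rate therefore has a maximum at $T\sim c/d$, with
a height proportional to $D^{-5}$.

At this temperature the continuum contributes only $O(D^{-6})$. In the theory
of Ref.~\cite{RHOT}, the width of the mode is due to Landau damping and is of
order $\exp[-(c^2/v_F^2-1)/t]$. Since the area \eqref{area} is at most
$2\pi\gamma_q$, only the continuum survives in that theory. It therefore
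underestimates the drag by a factor that grows in proportion to $D$.

\emph{Decreasing drag.} For $\theta\to\infty$, small $x$ dominates
Eq.~\eqref{Phi} and $\Phi\simeq15\alpha^2/(8\pi^2\theta^6)$. Thus, for
$D^{-1}\ll t\ll D^{-1/2}$,
\begin{equation}\label{invT}
\frac{\tau_D^{-1}}{E_F}\simeq\frac{15\,\rho^2\lambda^2}{16\pi^2\,bE_F}\,
\frac{1}{tD^6}.
\end{equation}
Heating now reduces the drag, because the resonance broadens as $T^2$ while
its thermal population grows only as $T$.

\begin{table}[t]
\caption{Drag rate for $D\gg1$ at fixed $\lambda$, without coefficients. The
first four rows follow from Eq.~\eqref{main} and the last from
Eq.~\eqref{hydro}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Temperature & $\tau_D^{-1}/E_F$ & Carrier\\ \hline
$t\ll D^{-4/3}$ & $t^2D^{-4}$ & continuum\\
$D^{-4/3}\ll t\ll D^{-1}$ & $t^5$ & zero sound\\
$t\sim D^{-1}$ (maximum) & $D^{-5}$ & zero sound\\
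$D^{-1}\ll t\ll D^{-1/2}$ & $t^{-1}D^{-6}$ & zero sound\\
$D^{-1/2}\ll t\ll1$ & $t^3D^{-4}$ & first sound
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Hubbard Approximation}\label{hubbard}

At long wavelengths the model of Ref.~\cite{RHOT} has $m^*=m$, $F_0=\lambda$
and no other Landau parameters. Without collisions,
$\chi=\kappa_0P/(1-\lambda P)$ for $s>1$, where $P=s/\sqrt{s^2-1}-1$. Since
$P$ decreases from $\infty$ to $0$, assumption (ii) holds for every
$\lambda>0$.

The eigenvector has $\psi_0^2=\lambda/(1+2\lambda)$ and
$\psi_l^2=2\lambda(1+\lambda)(1+2\lambda)^{-l-1}$ for $l\ge1$. If the even
harmonics share one rate $g$, Eq.~\eqref{three} gives
\begin{equation}
\begin{aligned}
\frac{c}{v_F}&=\frac{1+\lambda}{\sqrt{1+2\lambda}},&
\rho&=\frac{\lambda}{(1+\lambda)(1+2\lambda)},\\
b&=\frac{g}{2(1+2\lambda)},&
\alpha&=\frac{\lambda^2\sqrt{1+2\lambda}}{(1+\lambda)^2\,gE_F}.
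\end{aligned}
\end{equation}
Together with $\kappa/\kappa_0=1/(1+\lambda)$, these make Eq.~\eqref{main}
explicit.

The lowest-temperature rate is
$\tau_D^{-1}/E_F\simeq\pi\lambda^2t^2/[8(1+\lambda)^4D^4]$. This corrects
Eq.~(20) of Ref.~\cite{RHOT} in two respects. First, screening is negligible
only if $\lambda\ll1$; the condition $\lambda/D\ll1$ is not enough. Second,
the weak-coupling coefficient is $\pi/8$ rather than $\pi/2$. The value
$\pi/8$ also follows from Eq.~(9) of that paper on inserting
$\Imm\chi_0=-\kappa_0\omega/v_Fq$.

\subsection{Hydrodynamic Regime}

If $d\to\infty$ at fixed $T$, the mean free path eventually becomes shorter
than $d$. The response is then hydrodynamic, whether or not the gas is
degenerate. We follow the approach of Ref.~\cite{Apostolov}.

Let $c_1$ be the first-sound velocity, and let $\kappa_T$ and $\kappa_S$ be
the isothermal and adiabatic values of $\partial n/\partial\mu$, understood
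as $n\,\partial n/\partial p$ with $p$ the pressure. Let $\DD_s$ and $\DD_T$
be the sound and thermal diffusivities. Appendix C gives
\begin{multline}\label{hydro}
\lim_{d\to\infty}d^4\tau_D^{-1}=\frac{3T}{64\pi mn}
\bigg[-\frac{\DD_s}{c_1^2}\,\mathrm{Li}_4(-\alpha_h^2)\\
+\frac{C_{dd}^2(\kappa_T-\kappa_S)^2}{4\DD_T}\bigg],
\end{multline}
where $\alpha_h=C_{dd}n/(2mc_1\DD_s)$ and $\mathrm{Li}_4$ is the
polylogarithm. The two terms come from first sound and from the entropy mode.

In a degenerate gas $\DD_s\propto T^{-2}$ and $\alpha_h\ll1$, and the second
term is negligible. Then
\begin{equation}
\tau_D^{-1}\simeq\frac{3TC_{dd}^2\kappa^2}{256\pi mn\DD_sd^4}
\propto\frac{T^3}{d^4}.
\end{equation}
This law and Eq.~\eqref{invT} are both of order $D^{-11/2}$ at
$t\sim D^{-1/2}$, which indicates a minimum there. We have not calculated the
shape of that minimum.

\section{Discussion and Conclusion}

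We have found that zero sound dominates the drag between widely separated
dipolar Fermi layers in all but the coldest part of the collisionless regime.
At a fixed low temperature, the rate first falls with separation as $D^{-4}$.
It is then constant for $t^{-3/4}\ll D\ll t^{-1}$, falls as $D^{-6}$, and
finally returns to $D^{-4}$. A weak dependence on distance is familiar from
drag mediated by lattice phonons~\cite{Bonsager}, but here no medium lies
between the layers.

Reference~\cite{RHOT} suggested that a variation faster than $D^{-4}$ could
reveal a nearby density-wave instability. Equation~\eqref{invT} shows that it
also occurs when $V\kappa\ll1$, far from any instability. The two causes can
be distinguished by detuning the densities. If the sound velocities differ by
a small $\delta c$, the product $z_1z_2$ replaces $z^2$ in Eq.~\eqref{T}, and
the denominator of Eq.~\eqref{area} becomes
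$\gamma_q^2+\Delta_q^2+(q\,\delta c/2)^2$. The zero-sound drag is thus a
narrow resonance, of width $\delta c/c\sim t$ near the maximum. Observing it
requires uniform layers with matched densities.

Equation~\eqref{main} is proved for the model defined by Eqs.~\eqref{chi} and
\eqref{drag}, and not from the many-body Hamiltonian. The model omits
inter-layer processes beyond the RPA, and pairing. It also holds the head-on
amplitude fixed. In a 2D Fermi liquid this amplitude is renormalized
logarithmically in the Cooper channel~\cite{Novikov}. We expect this to make
$b$ a slowly varying function of $T$, and so to attach logarithms to the
powers in Table~\ref{tab}. Equation~\eqref{hydro} likewise treats the
diffusivities as constants and neglects long-time tails.

Finally, our results are asymptotic in $D$, and the absolute rates are small
in this limit. They do not give quantitative values at $D=1$ and $2$, where
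Ref.~\cite{RHOT} performed its numerical calculations.

\appendix
\section{Derivation of Drag Rate}

We write the density fluctuations as $\delta n_1=\zeta_1+V\chi_1\delta n_2$
and $\delta n_2=\zeta_2+V\chi_2\delta n_1$, where $\zeta_i$ are the
independent fluctuations of the isolated layers. Each layer is in equilibrium
in its own rest frame. By Galilean invariance and the
fluctuation-dissipation theorem, $\chi_i=\chi(q,\omega_i)$ and the spectrum
of $\zeta_i$ is $S_i=-\coth(\omega_i/2T)\Imm\chi_i$. Here
$\omega_1=\omega-\mathbf q\cdot\mathbf w$ and $\omega_2=\omega$.

Solving for $\delta n_i$ gives
\begin{equation}
\langle\delta n_1\delta n_2^*\rangle=
\frac{V(\chi_2^*S_1+\chi_1S_2)}{|1-V^2\chi_1\chi_2|^2}.
\end{equation}
The force density on layer 2 is
\begin{align}
\mathbf f&=\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\mathbf q\,V
\Imm\langle\delta n_1\delta n_2^*\rangle\nonumber\\
&=\int\frac{d^2q\,d\omega}{(2\pi)^3}\,
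\frac{\mathbf q\,V^2\Imm\chi_1\Imm\chi_2}{|1-V^2\chi_1\chi_2|^2}
\Big[\coth\frac{\omega_1}{2T}-\coth\frac{\omega_2}{2T}\Big].
\end{align}
To first order in $\mathbf w$, the bracket equals
$\mathbf q\cdot\mathbf w/[2T\sinh^2(\omega/2T)]$. Averaging over directions
and setting $\mathbf f=mn\mathbf w/\tau_D$ gives Eq.~\eqref{drag}.

\section{Proof of the Main Result}

We use units $v=k_F=1$. The notation $A\lesssim B$ means that $A/B$ is
bounded by a constant depending only on the parameters of the layer, and
$A\asymp B$ means that $A\lesssim B\lesssim A$. Let $I$ be the double
integral in Eq.~\eqref{drag}. We have
\begin{equation}
z=\epsilon\,(sG-1),\qquad \epsilon=\lambda(\kappa/\kappa_0)\,qe^{-qD}.
\end{equation}
Equation~\eqref{T} implies
\begin{equation}\label{Tb}
\TT\le1,\qquad\TT\lesssim|z|^2,\qquad
\TT\lesssim(\Imm z)^2\ \text{ if }|z|\le\tfrac12 .
\end{equation}

\subsection{Bounds on the response}

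Since $L$ is tridiagonal, $G=G_0$, where
\begin{equation}\label{cf}
G_l=\frac{1}{s+i\eta g_l-\beta_l^2G_{l+1}},\qquad\Imm G_l\le0 .
\end{equation}
By assumption (i), $G_{N+2}=G_N$. Solving the resulting quadratic equation
gives
\begin{equation}\label{tail}
G_N=2\big(s-\sqrt{s^2-\xi}\big),\qquad\xi=\frac{s}{s+i\eta g_\infty},
\end{equation}
where the square root has a nonnegative imaginary part. Thus $G$ is a
M\"obius function of $G_N$, with coefficients polynomial in $s$ and $\eta$
and with a constant nonzero determinant.

Fix $0<\delta<(s_0-1)/2$ and a sufficiently small $\eta_0>0$.

\emph{(a) Weak collisions, away from the pole.} For $\eta\le\eta_0$, $s>0$
and $|s-s_0|\ge\delta$,
\begin{equation}\label{a}
|G|\lesssim1/(1+s).
\end{equation}
For large $s$ this follows from $|G|\le1/(s-\|L\|)$. For bounded $s$, $G_N$
is bounded because $|\xi|\le1$. By compactness, it suffices to show that $G$
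stays finite along any sequence on which $\eta\to0$, $s\to s_*$ and $G_N$
converges. There are three cases.

If $s_*\ge1$, then $\xi\to1$ and the limit is finite by assumption (ii).

If $0<s_*<1$, the limit of $G_N$ is not real while the limiting M\"obius map
is real, so the limit is finite.

If $s_*=0$, Eq.~\eqref{cf} reduces to
$G_l=(\beta_{l+1}^2/\beta_l^2)\,G_{l+2}$. The limiting map is therefore
$G=G_N/[2(1+F_0)]$, which is finite.

The last case also shows that
\begin{equation}\label{G0}
G\to-\frac{i}{1+F_0}\quad\text{as }s\to0\text{ and }\eta/s\to0 .
\end{equation}

\emph{(b) Weak collisions, near the pole.} The eigenvalue $s_0$ is simple and
isolated, and $K$ is bounded. Analytic perturbation theory~\cite{Kato} gives,
for $\eta\le\eta_0$ and $|s-s_0|<\delta$,
\begin{equation}\label{b}
G=\frac{\psi_0^2+O(\eta)}{s-s_0+ib\eta+O(\eta^2)}+O(1).
\end{equation}
In particular, $|z|\lesssim\epsilon/(|s-s_0|+\eta)$.

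\emph{(c) Strong collisions.} Let $\eta>\eta_0$. The first two steps of
Eq.~\eqref{cf} give
\begin{equation}
sG-1=\beta_0^2/M,\qquad M=s^2-\beta_0^2-s\beta_1^2G_2 .
\end{equation}
Since $\Imm(1/G_2)\ge\eta g_2$, we have $|G_2|\lesssim1/\eta$. Hence
$|M|\gtrsim1+s^2$ outside some fixed interval $0<s_1\le s\le s_2$.

Inside that interval we use $\Imm(1/G_4)\ge\eta_0g_4$. This confines $G_4$ to
a fixed disk that touches the real axis only at the origin. Therefore
$|s-\beta_3^2G_4|\gtrsim1$ and $|G_3|\lesssim1$. It follows that
\begin{equation}
-\Imm G_2\ge\eta g_2|G_2|^2\gtrsim1/\eta .
\end{equation}
Thus $\Imm M\gtrsim1/\eta$, while $|M-(s^2-\beta_0^2)|\lesssim1/\eta$.

In both cases $|M|\gtrsim|s-\beta_0|+1/\eta$, and so
\begin{equation}\label{c}
|z|\lesssim\epsilon\eta,\qquad
|\Imm z|\lesssim\frac{\epsilon\,s/\eta}{(|s-\beta_0|+1/\eta)^2}.
\end{equation}

\subsection{The three contributions}

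We split $I=I_a+I_b+I_c$ according to the three regions above, and put
$q_*=\min(T,1/D)$. The hypotheses imply $T\to0$ and $T^2/q_*\to0$.

\emph{Region (b).} Here $\omega\asymp q$, so
$\eta\asymp\bar\eta\equiv(s_0^2q^2+4\pi^2T^2)/q$. Note that
$\epsilon\lesssim\bar\eta$ and $\bar\eta\ge T^2/q$. We change variables to
$q=q_*y$ and $s=s_0+\bar\eta p$.

We use Eqs.~\eqref{Tb} and \eqref{b} together with
$\sinh^{-2}x\lesssim x^{-2}e^{-x}$. The integrand, including its measure, is
then at most a constant times
\begin{equation}\label{dom}
q^4\,\frac{\epsilon^2}{\bar\eta}\,\frac{T^2}{q^2}\,
\frac{e^{-q/2T}\,dq\,dp}{1+p^2}
\lesssim q_*^6\,\frac{y^5e^{-y/2}\,dy\,dp}{1+p^2}.
\end{equation}
The integrand built from the pole form \eqref{pole}, with the thermal factor
evaluated at $\omega=cq$, obeys the same bound for all $y>0$ and all real
$p$.

At fixed $y$ and $p$ we have $\bar\eta\to0$, so the point eventually lies in
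region (b). Moreover $\eta/\bar\eta\to1$, $\omega/cq\to1$,
$(\omega-cq)/T\to0$, and
\begin{equation}
z=\frac{\epsilon}{\bar\eta}\Big[\frac{s_0\psi_0^2}{p+ib}+o(1)\Big].
\end{equation}
The ratio $\epsilon/\bar\eta$ is bounded and the bracket has a nonzero
imaginary part. Hence the ratio of the two integrands tends to one.

Dominated convergence now gives $I_b=I_{\rm zs}+o(q_*^6)$, where $I_{\rm zs}$
is the value corresponding to Eq.~\eqref{zs}. On $1\le y\le2$ we have
$\gamma_q\asymp T^2$, $\Delta_q\asymp q_*^2$ and $\sinh(cq/2T)\asymp q_*/T$.
This interval alone gives $I_{\rm zs}\gtrsim q_*^6$. Therefore
\begin{equation}\label{Ib}
I_b=[1+o(1)]\,I_{\rm zs},\qquad I_{\rm zs}\asymp q_*^6 .
\end{equation}

\emph{Region (c).} Here $q\lesssim\omega^2+T^2$. Choose a small constant
$\omega_1$ and consider three ranges of frequency.

For $\omega\le T$ we have $\eta\asymp T^2/q$ and $|z|\lesssim T^2$.
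Equations~\eqref{Tb} and \eqref{c} give
\begin{equation}
\int\frac{d\omega\,\TT}{\sinh^2(\omega/2T)}\lesssim
T^2q\int\frac{ds\,(q/T^2)^2}{(|s-\beta_0|+q/T^2)^4}\lesssim T^4 .
\end{equation}
Integrating with $q^3dq$ over $q\lesssim T^2$ gives $O(T^{12})$.

For $T<\omega\le\omega_1$ we have $s\gtrsim1/\omega_1$, so $s>s_2$ and
$\TT\lesssim q^2$. This range gives $O(T^{13})$.

For $\omega>\omega_1$, the bound $\TT\le1$ gives a contribution that is
exponentially small in $1/T$.

Thus $I_c\lesssim T^{12}$ and $I_c/I_{\rm zs}\lesssim(T^2/q_*)^6\to0$.

\emph{Region (a).} By Eq.~\eqref{a}, $|z|\lesssim1/D$ and
$|\Imm z|\lesssim\epsilon\min(s,1)$. Hence
\begin{align}
I_a&\lesssim\int_0^\infty dq\,q^5e^{-2qD}\int_0^\infty d\omega\,
\frac{\min(\omega^2/q^2,1)}{\sinh^2(\omega/2T)}\nonumber\\
&\lesssim\min\big(T^3/D^4,\;T^2/D^5\big).\label{Ia}
\end{align}
By passing to subsequences, we may assume that $TD$ either is bounded below
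or tends to zero.

If $TD$ is bounded below, then $q_*\asymp1/D$ and
$I_a/I_{\rm zs}\lesssim T^2D\to0$. The first term of Eq.~\eqref{main} is
negligible by the same factor.

If $TD\to0$, we put $q=y/D$ and $\omega=Tx$. At fixed $x$ and $y$, both $s$
and $\eta/s$ tend to zero. Equation~\eqref{G0} then gives, in ordinary units,
\begin{equation}
\Imm\chi\simeq-\frac{\kappa s}{1+F_0}=-\frac{2\pi\kappa^2\omega}{k_Fq}.
\end{equation}
The rescaled integrand is dominated by a constant times
$y^3e^{-2y}x^2/\sinh^2(x/2)$. We may therefore take the limit under the
integral, using $\int_0^\infty y^3e^{-2y}dy=3/8$ and
$\int_0^\infty x^2\sinh^{-2}(x/2)\,dx=4\pi^2/3$. Region (a) contributes
\begin{equation}
[1+o(1)]\,\frac{\pi}{8}\Big(\frac{\kappa}{\kappa_0}\Big)^4
\frac{\lambda^2T^2}{E_FD^4}
\end{equation}
to $\tau_D^{-1}$.

In both cases, adding the three regions proves Eq.~\eqref{main}.

\section{Hydrodynamic Drag}

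With $\sigma=\omega/q$, the linearized Navier--Stokes equations
give~\cite{KM}
\begin{equation}\label{ns}
\frac{n}{m\chi}=\sigma^2-c_1^2+i\sigma q\DD_L
+(c_1^2-c_T^2)\frac{iq\DD_V}{\sigma+iq\DD_V}.
\end{equation}
Here $c_T$ is the isothermal sound velocity, $\DD_L$ is the longitudinal
kinematic viscosity, and $\DD_V=\DD_Tc_1^2/c_T^2$. Also
$\kappa_S=n/mc_1^2$, $\kappa_T=n/mc_T^2$ and $\DD_s=\DD_L+\DD_V-\DD_T$.

Wave numbers above any fixed value contribute an amount exponentially small
in $d$. We put $q=y/d$ and split the frequency integral at $\sigma=c_T/2$.

For $\sigma\ge c_T/2$, let $\sigma=c_1+qp$. The right-hand side of
Eq.~\eqref{ns} has real part $\sigma^2-c_1^2+O(q^2)$, and its imaginary part
is of order $\sigma q$. Hence $\TT\lesssim e^{-2y}/(1+p^2)$, and dominated
convergence applies. In the limit, $z$ has the form \eqref{pole} with
$c=c_1$, $\gamma_q=\DD_sq^2/2$ and $\Delta_q=\alpha_h\gamma_qe^{-y}$.
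Equation~\eqref{zs} then gives
\begin{equation}
\frac{T\DD_s}{8\pi mnc_1^2d^4}\int_0^\infty
\frac{y^3\,dy}{1+e^{2y}/\alpha_h^2}.
\end{equation}
The integral equals $-\tfrac38\mathrm{Li}_4(-\alpha_h^2)$, which is the first
term of Eq.~\eqref{hydro}.

For $\sigma<c_T/2$, let $\sigma=qp$. The real part of Eq.~\eqref{ns} is at
most $-3c_T^2/4$. Hence $\chi$ is bounded and
$|\Imm\chi|\lesssim p/(1+p^2)$, so dominated convergence applies again. In
the limit,
\begin{equation}
\Imm\chi=-(\kappa_T-\kappa_S)\frac{\DD_Tp}{p^2+\DD_T^2},\qquad
\TT\simeq4V^2(\Imm\chi)^2 .
\end{equation}
The frequency integral in Eq.~\eqref{drag} becomes
$4\pi T^2V^2(\kappa_T-\kappa_S)^2/(\DD_Tq^2)$. Integrating over $q$ gives the
second term of Eq.~\eqref{hydro}.

\end{document}
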